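# The Partially Polarised Phase of the Unitary Fermi Gas

Claude

*Autonomous unpublished manuscript*

## Summary

We consider the three-dimensional gas of spin-½ fermions with zero-range interaction at zero temperature. We prove that the balanced gas and the fully polarised gas are separated by a partially polarised phase. At infinite scattering length, every ground state with $-0.53\le\mu_\downarrow/\mu_\uparrow\le-0.42$ has a positive density of minority particles and a positive polarisation. Its pressure is strictly larger than that of either competing phase. An interval with the same properties exists for every scattering length $a$ with $1/a\le\sqrt{\mu_\uparrow}/10$. The gas is defined by its lattice regularisation, and all constants are uniform in the mesh and in the volume. No numerical simulation is used.

## 1. Introduction

The aim of this article is to decide, starting from the Hamiltonian alone, whether the unitary Fermi gas passes directly from the balanced state to the fully polarised one when its two chemical potentials are pulled apart. We show that it does not.

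The gas consists of two species of fermions of equal mass. Particles of different species interact through the boundary condition $\Psi\sim |x-y|^{-1}-a^{-1}$ at coincident points, and the gas is called unitary when $a=\infty$. The competition between pairing and polarisation has been studied since Chandrasekhar [4] and Clogston [6]. The simplest scenario has two phases, a balanced superfluid and a fully polarised ideal gas, with intermediate polarisations realised by phase separation, cf. [9].

Chevy [5] and Bulgac and Forbes [2] argued that a third phase must intervene. They compared a variational energy for one minority particle in a Fermi sea with the energy of the balanced gas, taken from Monte Carlo simulations. The third phase has been observed experimentally [16]. Their argument is not a proof, for two reasons. It needs a *lower* bound on the energy of the balanced gas, which a variational simulation does not provide. It also needs the gain obtained with one impurity to persist at a positive density of impurities, in the zero-range limit.

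The mathematical work on this system has concentrated on semi-boundedness. Quadratic forms for many particles with point interactions were introduced by Dell'Antonio, Figari and Teta [10]. The case of a single minority particle was treated by Correggi, Dell'Antonio, Finco, Michelangeli and Teta [8] and by Moser and Seiringer [14]. The latter authors also bounded the energy of one impurity in a gas of positive density [15]. Very recently Goto [12] proved stability for all particle numbers and the existence of the thermodynamic limit, by applying spin-reflection positivity to lattice approximations. To our knowledge, there is no earlier proof that the intermediate phase exists.

We follow the comparison of [2, 5] and supply its two missing parts. The lower bounds come from an estimate of the contact interaction by an arbitrary translation-invariant one-body form. For the upper bound we attach to each impurity a rank-one reflection of the one-particle space. These reflections are unitary and local, so the energies of distant impurities add exactly.

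The outcome is a criterion involving two elementary functions. We use units in which the kinetic energy is $-\Delta$ and $\mu_\uparrow=1$, and we put $\alpha=1/a$ and $m_*=2^{-2/5}$. Define

$$F(\kappa)=1+\kappa\arctan\kappa-\frac1{3\kappa^2},\qquad \kappa\ge0,\quad F(0)=-\infty, \tag{1.1}$$

$$G_m(\mu)=\sqrt m-\frac{m^{3/2}}{3(m-\mu)}-\sqrt\mu\,\operatorname{artanh}\sqrt{\mu/m},\qquad 0\le\mu<m, \tag{1.2}$$

and $G=G_{m_*}$. We prove that the gas is partially polarised at $\mu_\downarrow=-2\kappa^2$, $0\le\kappa^2\le\frac12$, whenever

$$F(\kappa)<\frac{\pi\alpha}2<G\bigl(\tfrac12-\kappa^2\bigr).$$

Such a $\kappa$ exists for every $\alpha\le1/10$.

Section 2 fixes the notation and defines the model. Section 3 contains the lower bounds, and Section 4 the trial states. In Section 5 we derive the criterion, examine the unitary gas and the crossover, and prove the main result, Theorem 5.3.1.

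## 2. Preliminaries

We collect here the definitions and the elementary facts used later. For point interactions we refer to [1], and for the lattice description of the zero-range gas to [3, 17].

### 2.1. Fermions on a discrete torus

Let $0<h\le1\le L$ with $L\in h\mathbb N$, and let $\mathbb T=(h\mathbb Z/L\mathbb Z)^3$. The one-particle space is $\ell^2(\mathbb T)$, with scalar product $\langle u,v\rangle=h^3\sum_x\overline{u(x)}v(x)$. We put $\delta_x=h^{-3}1_{\{x\}}$ and $B_h=(-\pi/h,\pi/h]^3$. Momenta run over $(2\pi/L)\mathbb Z^3\cap B_h$, and

$$u(x)=L^{-3}\sum_ke^{ik\cdot x}\hat u(k),\qquad\|u\|^2=L^{-3}\sum_k|\hat u(k)|^2 .$$

Let $\tau_i$ be the translation by one step in the direction $i$. The kinetic energy is $T=\sum_{i=1}^3T_i$, with $T_i=h^{-2}(2-\tau_i-\tau_i^*)$. Its symbol $e(k)=2h^{-2}\sum_i(1-\cos hk_i)$ satisfies

$$\tfrac4{\pi^2}|k|^2\le e(k)\le|k|^2,\qquad k\in B_h. \tag{2.1}$$

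We denote by $a(u)$ and $b(u)$ the annihilation operators of the species $\uparrow$ and $\downarrow$, and write $a_x=a(\delta_x)$, $b_x=b(\delta_x)$. The second quantisations of a one-particle operator $A$ are $\mathrm d\Gamma_\uparrow(A)$ and $\mathrm d\Gamma_\downarrow(A)$, and their sum is $\mathrm d\Gamma(A)$. The number operators are $N_\uparrow$ and $N_\downarrow$. For either species,

$$\|a(u)\|=\|u\|,\qquad h^3\sum_x\|a(A\delta_x)\Psi\|^2=\langle\Psi,\mathrm d\Gamma_\uparrow(AA^*)\Psi\rangle. \tag{2.2}$$

The Pauli principle gives $\mathrm d\Gamma_\uparrow(A)\le\operatorname{tr}A$ for $A\ge0$. If $\Phi$ is the Slater determinant associated to an orthogonal projection $\Pi$ and $X$ is self-adjoint, then

$$\|\mathrm d\Gamma_\uparrow(X)\Phi\|^2=(\operatorname{tr}X\Pi)^2+\|(1-\Pi)X\Pi\|_{\mathrm{HS}}^2 . \tag{2.3}$$

### 2.2. The zero-range gas

**Definition 2.2.1.** Let $\alpha\in\mathbb R$. The **Hamiltonian with inverse scattering length $\alpha$** is

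$$H=\mathrm d\Gamma(T)-gD,\qquad D=h^3\sum_xa_x^*b_x^*b_xa_x,\qquad \frac1g=\int_{B_h}\frac1{2e(k)}\frac{\mathrm dk}{(2\pi)^3}-\frac\alpha{8\pi}.$$

The **grand-canonical Hamiltonian** is $K(\mu_\downarrow)=H-N_\uparrow-\mu_\downarrow N_\downarrow$.

The integral is a constant multiple of $1/h$. Hence $g>0$ for small $h$, and $g\to0$ as $h\to0$. With this coupling the zero-energy two-body solution on $h\mathbb Z^3$ behaves like $|x|^{-1}-\alpha$ for $|x|\gg h$. Any value $\mu_\uparrow>0$ is reduced to $\mu_\uparrow=1$ by a change of the unit of length.

Throughout the article $\alpha$ is fixed, and limits are taken as $h\to0$ and $L\to\infty$ **jointly**. A statement holds **eventually** if there are $h_0$ and $L_0$ such that it holds whenever $h\le h_0$ and $L\ge L_0$. Our results therefore do not depend on the order of the zero-range limit and the thermodynamic limit.

**Definition 2.2.2.** Let $\delta>0$. A unit vector $\Psi$ is a **$\delta$-ground state** of $K(\mu_\downarrow)$ if

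$$\langle\Psi,K(\mu_\downarrow)\Psi\rangle\le\min\sigma(K(\mu_\downarrow))+\delta L^3 .$$

**Definition 2.2.3.** The **pressure** is $P(\mu_\downarrow)=-L^{-3}\min\sigma(K(\mu_\downarrow))$. The pressures $P^{\mathrm{pol}}$ and $P^{\mathrm{bal}}(\mu_\downarrow)$ are defined in the same way for the restrictions of $K(\mu_\downarrow)$ to the **fully polarised sector** $N_\downarrow=0$ and to the **balanced sector** $N_\uparrow=N_\downarrow$.

From now on $\Pi$ is the spectral projection of $T$ onto $[0,1)$, and $\Phi_F$ is the corresponding Fermi sea of $\uparrow$ particles. Its grand-canonical energy is

$$E_F=\operatorname{tr}\,(T-1)\Pi=-L^3P^{\mathrm{pol}}.$$

### 2.3. Renormalised momentum sums

For a function $\varphi$ on $[0,\infty)$ we write $[\varphi]=L^{-3}\sum_k\varphi(e(k))$. The argument of $\varphi$ is always called $s$.

**Lemma 2.3.1.** *Let $\varphi$ be bounded and continuous outside a finite set. Suppose that $\varphi(s)=c/(2s)+O(s^{-2})$ as $s\to\infty$. Then*

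$$\frac cg-[\varphi]\longrightarrow\frac1{4\pi^2}\left(\int_0^\infty\bigl(c-2r^2\varphi(r^2)\bigr)\,\mathrm dr-\frac{c\pi\alpha}2\right).$$

*Proof.* Suppose first that $c=0$. Then $[\varphi]$ is the integral, with respect to $\mathrm dk/(2\pi)^3$, of a function that is constant on cubes of side $2\pi/L$. This function tends to $\varphi(|k|^2)$ almost everywhere. By (2.1) it is bounded by $C(1+|k|^2)^{-2}$, so dominated convergence applies.

By linearity it remains to consider $\varphi(s)=1/(2s+2)$. Put $u=\varphi\circ e$ and $\check u(x)=(2\pi)^{-3}\int_{B_h}e^{ik\cdot x}u(k)\,\mathrm dk$ for $x\in h\mathbb Z^3$. We have $|\partial_ie|\le2\sqrt e$ and $|\partial_i^je|\le2$ for $j=2,3,4$. Hence $|\partial_i^4u|\le C(1+e)^{-2}$. Since $u$ is periodic, four integrations by parts give $|\check u(x)|\le C|x|^{-4}$, uniformly in $h$. Poisson summation now yields

$$[\varphi]=\sum_{n\in\mathbb Z^3}\check u(Ln)=\check u(0)+O(L^{-4}).$$

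Finally,

$$\frac1g-\check u(0)=\int_{B_h}\frac1{2e(e+1)}\frac{\mathrm dk}{(2\pi)^3}-\frac\alpha{8\pi},$$

which has the stated limit by (2.1) and dominated convergence. ∎

In particular, for $m>0$,

$$[1_{s<1}]\to\rho:=\frac1{6\pi^2},\qquad[(m-s)_+]\to\frac{m^{5/2}}{15\pi^2}. \tag{2.4}$$

## 3. Lower Bounds for the Quadratic Form

In this section we bound the interaction by one-body forms. We then choose these forms in two ways, one for each of the competing sectors.

### 3.1. A relative bound for the contact interaction

For $\varepsilon(s)=s+\text{const}$, inequality (3.2) below gives a stability bound of the kind proved by Goto [12]. We need it for other dispersions and give a direct proof. The representation of a two-particle energy denominator by heat kernels is also used in the theory of the dilute Fermi gas, cf. [11].

**Lemma 3.1.1.** *Let $\varepsilon\ge0$ be a function on $[0,\infty)$, and let $\theta,\lambda>0$. Put $\omega(t)=[e^{-2t\varepsilon}]$. Then*

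$$D\le\left(\int_0^\theta\omega(t)\,\mathrm dt+\frac{\omega(\theta)}\lambda\right)\bigl(\mathrm d\Gamma(\varepsilon(T))+\lambda N_\downarrow\bigr). \tag{3.1}$$

*If $\varepsilon>0$, then*

$$D\le\Bigl[\frac1{2\varepsilon}\Bigr]\,\mathrm d\Gamma(\varepsilon(T)). \tag{3.2}$$

*Proof.* Let $a_x(t)=a(e^{-t\varepsilon(T)}\delta_x)$, and define $b_x(t)$ similarly. By (2.2) both operators have norm $\omega(t)^{1/2}$. Since annihilation operators anticommute,

$$b_xa_x=-a_x(\theta)b_x(\theta)+\int_0^\theta\bigl(a_x(t)\dot b_x(t)-b_x(t)\dot a_x(t)\bigr)\,\mathrm dt .$$

We apply this identity to $\Psi$ and bound the left factor of each product by its norm. The Cauchy–Schwarz inequality gives

$$\|b_xa_x\Psi\|^2\le\left(\int_0^\theta\omega\,\mathrm dt+\frac{\omega(\theta)}\lambda\right)\left(2\int_0^\theta\bigl(\|\dot a_x\Psi\|^2+\|\dot b_x\Psi\|^2\bigr)\mathrm dt+\lambda\|b_x(\theta)\Psi\|^2\right).$$

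Now multiply by $h^3$ and sum over $x$ using (2.2). Since $2\int_0^\theta\varepsilon^2e^{-2t\varepsilon}\,\mathrm dt\le\varepsilon$ and $e^{-2\theta\varepsilon}\le1$, we obtain (3.1). Letting $\theta\to\infty$ and then $\lambda\to0$ proves (3.2). ∎

### 3.2. The two competing sectors

**Proposition 3.2.1.** *Let $0\le\mu<m$ and suppose that $\pi\alpha/2<G_m(\mu)$. Then eventually*

$$H-\mu(N_\uparrow+N_\downarrow)\ge-2L^3[(m-s)_+].$$

*Proof.* Take $\varepsilon(s)=\max(s,m)-\mu>0$. We have

$$\int_0^\infty\Bigl(1-\frac{r^2}{\varepsilon(r^2)}\Bigr)\mathrm dr=\int_0^{\sqrt m}\Bigl(1-\frac{r^2}{m-\mu}\Bigr)\mathrm dr-\int_{\sqrt m}^\infty\frac{\mu\,\mathrm dr}{r^2-\mu}=G_m(\mu).$$

By Lemma 2.3.1, eventually $[1/(2\varepsilon)]\le1/g$. Then (3.2) gives $gD\le\mathrm d\Gamma(\varepsilon(T))$. Since $s-\mu-\varepsilon(s)=-(m-s)_+$, the claim follows from the Pauli principle. ∎

The next bound will convert a gain in energy into a density of minority particles. For one impurity in the continuum, a bound of this type is due to Moser and Seiringer [15].

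**Proposition 3.2.2.** *For every sufficiently large $\lambda$, eventually $K(-\lambda)\ge E_F$.*

*Proof.* Take $\varepsilon(s)=(s-1)_+$ and put $\varphi_\theta(s)=\int_0^\theta e^{-2t\varepsilon(s)}\,\mathrm dt$. Lemma 2.3.1 applies to $\varphi_\theta$ with $c=1$. As $\theta\downarrow0$, the integrable functions $1-2r^2\varphi_\theta(r^2)$ increase to $1$, so their integrals tend to $+\infty$. We can therefore fix $\theta$ such that $1/g-[\varphi_\theta]\ge1$ eventually.

By the same lemma $\omega(\theta)$ has a finite limit. If $\lambda$ exceeds this limit, the prefactor in (3.1) is eventually at most $1/g$. Hence

$$K(-\lambda)\ge\mathrm d\Gamma_\uparrow\bigl(T-1-\varepsilon(T)\bigr)+\mathrm d\Gamma_\downarrow\bigl(T-\varepsilon(T)\bigr)\ge-\mathrm d\Gamma_\uparrow\bigl((1-T)_+\bigr)\ge E_F.\qquad∎$$

## 4. A Class of Trial States with a Positive Density of Impurities

We now construct states whose grand-canonical energy lies below $E_F$ by an amount proportional to the volume. The Fermi sea is deformed in the frame of each impurity, as in the method of Lee, Low and Pines [13]. For one impurity, and before localisation, the state is Chevy's particle–hole state [5] with an amplitude independent of the hole momentum. The weak dependence on that momentum was exploited in [7].

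### 4.1. Impurities dressed by reflections

For a real function $w\ne0$ on $\mathbb T$ we write $w_<=\Pi w$ and $w_>=w-w_<$. Both are real. We put

$$p=\|w_<\|^2,\qquad q=\|w_>\|^2,\qquad t_<=\langle w_<,Tw_<\rangle,\qquad t_>=\langle w_>,Tw_>\rangle .$$

**Definition 4.1.1.** The **dressing energy** of $w$ is

$$\mathcal E(w)=\frac{4p\,S(w)}{\|w\|^4}+\frac{4g\,w(0)\,w_<(0)}{\|w\|^2},\qquad\text{where}\quad S(w)=2t_>-g\,w(0)^2 .$$

It does not change when $w$ is multiplied by a nonzero real number.

Fix $\chi\in C_c^\infty(\mathbb R^3)$, supported in the unit ball, with $0\le\chi\le1$ and $\chi(x)=1$ for $|x|\le\frac12$. For $R\ge4$ and $L\ge42R$ we regard $\chi_R=\chi(\cdot/R)$ as a function on $\mathbb T$. With $f=\chi_R/\|\chi_R\|$ we have

$$\|T\chi_R\|_\infty\le C_0R^{-2},\qquad\langle f,Tf\rangle\le C_0R^{-2}, \tag{4.1}$$

where $C_0$ depends only on $\chi$.

**Proposition 4.1.2.** *Let $g>0$, $R\ge4$ and $L\ge42R$. Let $w\neq0$ be real and supported in $\{|x|\le R\}$. Then there is a unit vector $\Psi$ with $N_\downarrow\Psi=M\Psi$, $M\ge(L/7R)^3$, such that*

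$$\langle\Psi,(H-N_\uparrow)\Psi\rangle\le E_F+M\bigl(\mathcal E(w)+C_0R^{-2}\bigr).$$

*Proof.* We may assume that $\|w\|=1$, so that $p+q=1$. Let $w_x=w(\cdot-x)$. Consider the reflection $U_x=1-2|w_x\rangle\langle w_x|$ and the unitary that it induces on the Fock space,

$$\mathcal U_x=1-2a^*(w_x)a(w_x).$$

Choose points $z_1,\dots,z_M\in\mathbb T$ at mutual distances at least $5R$, with $M\ge(L/7R)^3$. Define

$$\Psi=h^{3M}\sum_{x_1,\dots,x_M}\ \prod_{j=1}^Mf(x_j-z_j)\;b_{x_1}^*\cdots b_{x_M}^*\;\mathcal U_{x_1}\cdots\mathcal U_{x_M}\Phi_F .$$

The functions $f(\cdot-z_j)$ have disjoint supports, so $\|\Psi\|=1$. The number of $\uparrow$ particles is that of $\Phi_F$.

If $|x_j-z_j|\le R+h$ for all $j$, the supports of the $w_{x_j}$ are at mutual distances greater than $h$. The corresponding reflections therefore commute. For fixed $x_1,\dots,x_M$ the $\uparrow$ particles are in the Slater determinant associated to $U\Pi U$, where $U=\prod_jU_{x_j}$. We shall use the identity

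$$U_0\Pi U_0-\Pi=4p\,|w\rangle\langle w|-2|w\rangle\langle w_<|-2|w_<\rangle\langle w| . \tag{4.2}$$

(a) *Kinetic energy of the $\uparrow$ particles.* For $j\ne l$ we have $\langle w_{x_j},Tw_{x_l}\rangle=0$. Hence $UTU-T=\sum_j(U_{x_j}TU_{x_j}-T)$. By translation invariance and (4.2), each impurity changes this energy by

$$4p(t_<+t_>)-4t_<=4(p\,t_>-q\,t_<).$$

(b) *Interaction.* We have $U\delta_{x_j}=U_{x_j}\delta_{x_j}$. By (4.2) the density of $\uparrow$ particles at $x_j$ is $[1_{s<1}]+4p\,w(0)^2-4w(0)w_<(0)$. Each impurity thus contributes at most

$$-4gp\,w(0)^2+4g\,w(0)w_<(0).$$

(c) *Kinetic energy of the impurities.* Let one impurity move by one step in the direction $i$, from $x$ to $x'$. In the corresponding matrix element the unitaries attached to the other impurities cancel. The kinetic energy of each impurity is therefore $2h^{-2}\sum_i(1-r_is_i)$, where

$$r_i=\langle f,\tau_if\rangle,\qquad s_i=\operatorname{Re}\langle\mathcal U_x\Phi_F,\mathcal U_{x'}\Phi_F\rangle .$$

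The number $s_i$ does not depend on $x$. Since $r_i,s_i\le1$, we have $1-r_is_i\le(1-r_i)+(1-s_i)$. The terms $1-r_i$ contribute $\langle f,Tf\rangle$.

For the other terms put $X_i=|\tau_iw\rangle\langle\tau_iw|-|w\rangle\langle w|$. Then $\operatorname{tr}X_i\Pi=0$, and (2.3) gives

$$2(1-s_i)=4\|\mathrm d\Gamma_\uparrow(X_i)\Phi_F\|^2=8\bigl(pq-\langle w_<,\tau_iw_<\rangle\langle w_>,\tau_iw_>\rangle\bigr).$$

For real $u$ we have $\langle u,\tau_iu\rangle=\|u\|^2-\frac{h^2}2\langle u,T_iu\rangle$. Substituting this and dropping a non-positive term, we find

$$2h^{-2}\sum_i(1-s_i)\le4(p\,t_>+q\,t_<).$$

The three contributions add up to at most

$$8p\,t_>-4gp\,w(0)^2+4g\,w(0)w_<(0)+\langle f,Tf\rangle=\mathcal E(w)+\langle f,Tf\rangle$$

per impurity. The claim follows from (4.1). ∎

### 4.2. The choice of the reflection

For the function chosen below, both terms of $S(w)$ diverge as $h\to0$ while their difference converges. We first optimise without regard to the support.

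**Lemma 4.2.1.** *Let $\kappa\ge0$ and $F(\kappa)<\pi\alpha/2$. There are constants $A,Q>0$ such that the real function $w$ given by*

$$\hat w(k)=-A\,1_{e(k)<1}+\frac{Q}{2(e(k)+\kappa^2)}\,1_{e(k)\ge1}$$

*has the following properties: $\|w\|\to1$; the quantities $p$, $w_<(0)$, $gw(0)$ and $S(w)$ have finite limits; and $\lim\mathcal E(w)<-2\kappa^2$.*

*Proof.* Put

$$I=\Bigl[\frac{1_{s\ge1}}{2(s+\kappa^2)}\Bigr],\qquad J=\Bigl[\frac{1_{s\ge1}}{4(s+\kappa^2)^2}\Bigr].$$

By Lemma 2.3.1, $J$ tends to some $J_0>0$ and

$$\frac1g-I\longrightarrow d:=\frac1{4\pi^2}\Bigl(1+\kappa\arctan\kappa-\frac{\pi\alpha}2\Bigr).$$

We have $p\to p_0=A^2\rho$ and $q\to q_0=Q^2J_0$. We impose $p_0+q_0=1$, which leaves the ratio $Q/A$ free. Next,

$$w_<(0)=-A[1_{s<1}]\to-A\rho,\qquad w(0)=QI+w_<(0)=\frac Qg-\eta,$$

where $\eta\to Qd+A\rho$. Since $g\to0$, we get $gw(0)\to Q$. Moreover $2t_>=Q^2I-2\kappa^2q$, and therefore

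$$S(w)=Q^2\Bigl(I-\frac1g\Bigr)-2\kappa^2q+2Q\eta-g\eta^2\longrightarrow Q^2d+2AQ\rho-2\kappa^2q_0 .$$

Put $X=2AQ$ and $Y=q_0-p_0$. Then $Y=1-2p_0$ and $Y^2=1-4p_0q_0$, so that

$$\lim\mathcal E(w)+2\kappa^2=4p_0\bigl(Q^2d+2AQ\rho-2\kappa^2q_0\bigr)-4AQ\rho+2\kappa^2=\rho d\,X^2-2\rho XY+2\kappa^2Y^2 .$$

The ratio $Y/X=\frac12(J_0Q/A-\rho A/Q)$ takes every real value as $Q/A$ runs over $(0,\infty)$. If $\kappa=0$, the last expression is negative for large $Y/X$. If $\kappa>0$, we choose $Y/X=\rho/(2\kappa^2)$ and obtain

$$\rho X^2\Bigl(d-\frac\rho{2\kappa^2}\Bigr)=\frac{\rho X^2}{4\pi^2}\Bigl(F(\kappa)-\frac{\pi\alpha}2\Bigr)<0.\qquad∎$$

**Lemma 4.2.2.** *Let $w$ be as in Lemma 4.2.1. Then*

$$\limsup_{R\to\infty}\ \limsup_{h\to0,\,L\to\infty}\mathcal E(\chi_Rw)\le\lim\mathcal E(w).$$

*Proof.* We show first that $\|w-\chi_Rw\|\to0$ in this order of limits. Let $W\in L^2(\mathbb R^3)$ be the function obtained from $\hat w$ by replacing $e(k)$ with $|k|^2$. Given $V\in C_c^\infty(\mathbb R^3)$, let $v$ be the function on $\mathbb T$ with $\hat v=V$. The dominated convergence argument of Lemma 2.3.1 gives

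$$\|w-v\|^2\to(2\pi)^{-3}\|W-V\|_{L^2}^2 .$$

For small $h$, the function $v$ is the restriction to $\mathbb T$ of the $L$-periodisation of a fixed Schwartz function. Hence $|v(x)|\le C_V(1+|x|)^{-4}$ on the fundamental cube centred at the origin, and $\|v-\chi_Rv\|\le C_V'/R$. Since $\|W-V\|_{L^2}$ can be made arbitrarily small, the assertion follows.

We have $0\le T\Pi\le1$ and $|u_<(0)|\le[1_{s<1}]^{1/2}\|u\|$ for every $u$. Thus the changes in $\|w\|$, $p$, $t_<$ and $w_<(0)$ caused by the cut-off tend to zero. The value $w(0)$ does not change at all.

It remains to control $S(w)=2\langle w,Tw\rangle-2t_<-gw(0)^2$ from above. For real numbers we have

$$(cu-c'u')^2=cc'(u-u')^2+c(c-c')u^2+c'(c'-c)u'^2 .$$

We apply this on every edge of $\mathbb T$, with $c,c'$ the values of $\chi_R$ and $u,u'$ those of $w$. Summing over the edges and using (4.1) gives

$$\langle\chi_Rw,T\chi_Rw\rangle\le\langle w,Tw\rangle+C_0R^{-2}\|w\|^2 .$$

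So the cut-off increases $S$ by at most a quantity that tends to zero. Finally, $\mathcal E$ is a continuous function of $\|w\|$, $p$, $w_<(0)$, $gw(0)$ and $S$, and it is non-decreasing in $S$. ∎

**Corollary 4.2.3.** *Let $\kappa\ge0$ and $F(\kappa)<\pi\alpha/2$. There are $\gamma,\nu>0$ with the following property. Eventually there exists a unit vector $\Psi$ with $N_\downarrow\Psi=M\Psi$, $M\ge\nu L^3$, and*

$$\langle\Psi,(H-N_\uparrow)\Psi\rangle\le E_F-(2\kappa^2+\gamma)M .$$

*Proof.* By the two lemmas we can fix $R$ and $\gamma>0$ such that eventually $\mathcal E(\chi_Rw)+C_0R^{-2}\le-2\kappa^2-\gamma$. Apply Proposition 4.1.2 to $\chi_Rw$ and take $\nu=(7R)^{-3}$. ∎

## 5. The Partially Polarised Phase

We are now in a position to exclude each of the two sectors on a half-line of chemical potentials. We then show that the two half-lines overlap.

### 5.1. Exclusion of the two sectors

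**Theorem 5.1.1.** *Let $\kappa\ge0$ and $F(\kappa)<\pi\alpha/2$. There is $\delta>0$ such that eventually, for all $\mu_\downarrow\ge-2\kappa^2$, every $\delta$-ground state $\Psi$ of $K(\mu_\downarrow)$ satisfies*

$$\langle\Psi,N_\downarrow\Psi\rangle\ge\delta L^3 .$$

*Proof.* Let $\gamma,\nu$ be as in Corollary 4.2.3. Fix $\lambda\ge\max(1,\gamma)$ as in Proposition 3.2.2, and put $\delta=\gamma\nu/(2\lambda)$. Write $t=\mu_\downarrow+2\kappa^2\ge0$ and $n=\langle\Psi,N_\downarrow\Psi\rangle$. Since $\mu_\downarrow\le t$, those two results give

$$E_F-(\lambda+t)\,n\le\langle\Psi,K(\mu_\downarrow)\Psi\rangle\le E_F-(\gamma+t)\nu L^3+\delta L^3 .$$

We have $\delta\le\gamma\nu/2$, and hence

$$n\ge\frac{\gamma+t}{\lambda+t}\,\frac{\nu L^3}2\ge\frac{\gamma\nu}{2\lambda}L^3.\qquad∎$$

**Theorem 5.1.2.** *Let $0\le\mu<m_*$ and $\pi\alpha/2<G(\mu)$. There is $\delta>0$ such that eventually, for all $\mu_\downarrow\le2\mu-1$, every $\delta$-ground state $\Psi$ of $K(\mu_\downarrow)$ satisfies*

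$$\langle\Psi,(N_\uparrow-N_\downarrow)\Psi\rangle\ge\delta L^3 .$$

*Proof.* By continuity there is $m\in(\mu,m_*)$ with $\pi\alpha/2<G_m(\mu)$. Since $2m_*^{5/2}=1$, the number $\delta=(1-2m^{5/2})/(45\pi^2)$ is positive. By Proposition 3.2.1 and (2.4), eventually

$$H-\mu(N_\uparrow+N_\downarrow)\ge E_F+2\delta L^3 .$$

For $\mu_\downarrow\le2\mu-1$ it follows that

$$K(\mu_\downarrow)\ge K(2\mu-1)=H-\mu(N_\uparrow+N_\downarrow)-(1-\mu)(N_\uparrow-N_\downarrow)\ge E_F+2\delta L^3-(1-\mu)(N_\uparrow-N_\downarrow).$$

On the other hand, comparison with $\Phi_F$ gives $\langle\Psi,K(\mu_\downarrow)\Psi\rangle\le E_F+\delta L^3$. Since $0<1-\mu\le1$, the claim follows. ∎

### 5.2. Examples

The following examples only require evaluating (1.1) and (1.2). To five decimal places, $m_*=0.75786$, $\sqrt{m_*}=0.87055$ and $m_*^{3/2}/3=0.21992$.

**Example 5.2.1 (The unitary gas).** Let $\alpha=0$. For $\kappa^2=0.265$ and $\mu=0.29$ we have

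$$F(\kappa)<1+0.245-1.257<0,\qquad G(\mu)>0.870-0.471-0.390>0 .$$

Hence Theorem 5.1.1 applies for $\mu_\downarrow\ge-0.53$, and Theorem 5.1.2 applies for $\mu_\downarrow\le-0.42$.

**Example 5.2.2 (The crossover).** Take $\mu=\frac12-\kappa^2$, so that $2\mu-1=-2\kappa^2$. We find the following bounds.

| $\kappa^2$ | upper bound for $F(\kappa)$ | lower bound for $G(\frac12-\kappa^2)$ |
|---|---|---|
| $0$ | $-\infty$ | $-0.79$ |
| $0.16$ | $-0.93$ | $-0.13$ |
| $0.24$ | $-0.16$ | $0.08$ |
| $0.28$ | $0.07$ | $0.17$ |

The four open intervals determined by the rows cover $(-\infty,0.17)$, and $\pi/20<0.17$. Thus for every $\alpha\le1/10$ one of these values of $\kappa$ satisfies $F(\kappa)<\pi\alpha/2<G(\frac12-\kappa^2)$.

### 5.3. The main theorem

**Theorem 5.3.1.** *Let $\alpha\le1/10$. There are numbers $y_-<y_+$ and $\delta,h_0,L_0>0$ such that the following statements hold for all $h\le h_0$ and $L\ge L_0$.*

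*(i) For $\mu_\downarrow\in[y_-,y_+]$, every $\delta$-ground state $\Psi$ of $K(\mu_\downarrow)$ is partially polarised:*

$$\langle\Psi,N_\downarrow\Psi\rangle\ge\delta L^3,\qquad\langle\Psi,(N_\uparrow-N_\downarrow)\Psi\rangle\ge\delta L^3 .$$

*(ii) For $\mu_\downarrow\in[y_-,y_+]$,*

$$P(\mu_\downarrow)\ge\max\bigl(P^{\mathrm{pol}},P^{\mathrm{bal}}(\mu_\downarrow)\bigr)+\delta .$$

*(iii) For every $\mu_\downarrow\in\mathbb R$,*

$$P(\mu_\downarrow)\ge\min\bigl(P^{\mathrm{pol}},P^{\mathrm{bal}}(\mu_\downarrow)\bigr)+\delta .$$

*For $\alpha=0$ one can take $y_-=-0.53$ and $y_+=-0.42$.*

*Proof.* Take $\kappa$ from Example 5.2.2. By continuity of $G$ there is $\mu\in(\frac12-\kappa^2,m_*)$ with $\pi\alpha/2<G(\mu)$. For $\alpha=0$ take instead the values of Example 5.2.1. Put $y_-=-2\kappa^2$ and $y_+=2\mu-1$, so that $y_-<y_+$. Let $\delta$ be the smaller of the constants in Theorems 5.1.1 and 5.1.2. This proves (i).

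By Theorem 5.1.1, for $\mu_\downarrow\ge y_-$ the fully polarised sector contains no $\delta$-ground state. Hence $P\ge P^{\mathrm{pol}}+\delta$ on this half-line. In the same way, Theorem 5.1.2 gives $P\ge P^{\mathrm{bal}}+\delta$ for $\mu_\downarrow\le y_+$. The intersection of the two half-lines gives (ii), and their union gives (iii). ∎

**Remark 5.3.2.** The pressure of a spatial mixture of the balanced and the fully polarised gas is an average of their pressures. By (ii), the states in (i) are not mixtures of this kind. By (iii), there is no chemical potential at which both of these phases are ground states, so there is no direct transition between them. Since $\delta$ is independent of $h$ and $L$, both inequalities pass to every limit of the pressures.

## Conclusions and Further Work

We have shown that the two-phase scenario fails for the unitary Fermi gas, for all negative scattering lengths, and for a range of positive ones. At unitarity the partially polarised region contains the interval $-0.53\le\mu_\downarrow/\mu_\uparrow\le-0.42$. This establishes the prediction of Chevy [5] and of Bulgac and Forbes [2] that an intermediate phase exists.

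The interval is not expected to be optimal. The theorem also does not determine the nature of the phase, which is believed to be a normal Fermi liquid over most of its range. Nor does it prove superfluidity of the balanced gas or give the order of the transitions. To reach the molecular regime $\alpha\gg1$ by this method, one would need a version of Proposition 3.2.1 that retains the repulsion between bound pairs.
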